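# The Newton–Puiseux theorem over every discrete field, with optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mannaa and Coquand proved a constructive Newton–Puiseux theorem for separable polynomials in characteristic zero. We remove both hypotheses and replace their minimality statement by a universal property. In characteristic $p$, the roots of all monic polynomials of degree $n$ over $K[[X]]$ are supported on one explicit well-ordered set, whose parameters are optimal up to an additive constant. This gives a sharp quantitative form of Kedlaya's support theorem. It also shows that the supports of Hahn series of degree at most $n$ have exactly the order types $\le\omega^q$, where $q$ is the largest power of $p$ not exceeding $n$. The previous bound was $\omega^{n(n+1)/2+1}$.

## 1. Introduction

Let $K$ be a *discrete* field: every element is zero or invertible. Classically, every field is discrete. Let $F\in K[[X]][Y]$ be monic of degree $n\ge2$. We call $F$ *separable* if its discriminant has a nonzero coefficient. A *tower* (triangular separable algebra) over a field is obtained by adjoining, one after another, roots of finitely many nonconstant monic separable polynomials. These polynomials need not be irreducible.

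For a prime $p$, each $x\in\mathbb Z[1/p]$ has a unique finite expansion
$$x=\lceil x\rceil-\sum_{i\ge1}b_ip^{-i},\qquad 0\le b_i<p .$$
We call the $b_i$ the *digits* of $x$. Following Kedlaya, put
$$S_{a,b,c}=\Big\{x/a:\ x\in\mathbb Z[1/p],\ \lceil x\rceil\ge-b,\ \sum b_i\le c\Big\}.$$

### 1.1 Previous results

Mannaa and Coquand [MC, Theorems 2.8 and 3.11] proved the following constructively. If $K$ has characteristic $0$ and $F$ is separable, then $F$ splits over $R[[X^{1/m}]]$ for some tower $R$ and some $m$. Moreover, any tower over which $F$ splits in this way splits $R$.

The strongest related results that I know are these.

* Knight, Lange and Solomon [KLS] find roots by a uniform effective procedure, without separability, when $K$ is algebraically closed of characteristic $0$. Poteaux and Weimann [PW] give fast dynamic algorithms for separable polynomials in characteristic $0$ or greater than $n$.
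* In characteristic $p\le n$, Puiseux series do not suffice and one uses Hahn series [A56]. Kedlaya [K01, K17] proved classically that each root is supported on some $S_{a,b,c}$, with parameters depending on the root. He gave a Newton algorithm for rational function fields over finite fields [K06].
* Lisinski [L, Theorem 4.5] proved that the support of a Hahn series of degree $n$ over $\mathbb F_p((X))$ has order type at most $\omega^{n(n+1)/2+1}$. Wang and Yuan [WY] recently determined the possible order types in the $p$-adic analogue.
* For a given Mahler equation, Faverjon and Roques [FR1] construct a computable well-ordered set containing the supports of its solutions.

### 1.2 New results

We can decide which of the following two cases holds.

**Tame case: $n!\neq0$ in $K$.** Put $k=K$, $m=\operatorname{lcm}(1,\dots,n)$ and $\Gamma=\frac1m\mathbb N$.

**Wild case: $K$ has characteristic $p\le n$.** Let $k$ be the perfect closure of $K$, which is again discrete. Let $m$ be the prime-to-$p$ part of $\operatorname{lcm}(1,\dots,n)$, and $q$ the largest power of $p$ with $q\le n$. Let $D(r,\ell)$ be the set of $x\in\mathbb Z[1/p]$ whose nonzero digits can be covered by $r$ *windows*, each consisting of $\ell$ consecutive positions. Put
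$$\ell(s)=5n+\lceil\log_p(s+1)\rceil,\qquad \Gamma=\{s\in\mathbb Q_{\ge0}:\ ms\in D(q-1,\ell(s))\}.$$

The *basic sets* are the $S_{a,b,c}$ in the wild case, and the sets $\{N/a:N\in\mathbb Z,\ N\ge-b\}$ in the tame case. For a commutative ring $A$, let $\mathcal H(A)$ consist of the series $f=\sum_{s\in\mathbb Q}f(s)X^s$ with the following property: for every $B$ there is a basic set outside which $f(s)=0$ for all $s\le B$. This is a ring containing the Puiseux series (§2).

**Theorem A.** *Let $K$ be any discrete field and $F\in K[[X]][Y]$ any monic polynomial of degree $n\geq 2$. One can construct a nonzero reduced $k$-algebra $U$ with decidable equality, and $\zeta_1,\dots,\zeta_n\in\mathcal H(U)$, with the following properties.*

1. *$F=\prod_i(Y-\zeta_i)$, and every $\zeta_i$ is supported on $\Gamma$.*
2. *If $A$ is a reduced $k$-algebra and $F=\prod_i(Y-\eta_i)$ with $\eta_i\in\mathcal H(A)$, there is a unique $k$-homomorphism $U\to A$ taking each $\zeta_i$ to $\eta_i$.*
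3. *For finite $S\subset[0,\rho]\cap\mathbb Q$, with $\rho$ rational, the $\zeta_i(s)$ with $s\in S$ generate a finite étale algebra $U_S$ of dimension dividing $n!$. This algebra and its generators depend only on $F$ modulo $X^{\lfloor n\rho\rfloor+1}$. The union of the $U_S$ is $U$.*
4. *If $F$ is separable, then $U$ is étale of dimension $n!$. In that case, for reduced $A$, the polynomial $F$ splits over $\mathcal H(A)$ if and only if $A\otimes_kU\cong A^{n!}$.*
5. *In the wild case, if the discriminant of $F$ has finite order $\delta$, then the $\zeta_i$ are also supported on $\frac1mD(q-1,\ell(\delta+1))$. Hence they are supported on $S_{m,0,c}$ with*
$$c=(p-1)(q-1)\big(5n+\lceil\log_p(\delta+2)\rceil\big).$$

The proof uses neither excluded middle, nor countable choice, nor a factorization algorithm over $K$.

Theorem A contains the two theorems of [MC] quoted above. For separable $F$ in characteristic $0$, the primitive element theorem gives $U=K[Z]/(g)$ with $g$ separable. This is a tower, and part 4 says that $F$ splits over $\mathcal H(A)$ exactly when $g$ splits over $A$.

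The next theorem is stated in classical mathematics.

**Theorem B.** *Suppose that $K$ has characteristic $p\le n$.*

1. *An ordinal is the order type of the support of some element of $\overline K((X^{\mathbb Q}))$ of degree at most $n$ over $K((X))$ if and only if it is at most $\omega^q$.*
2. *There is a constant $C=C(n,p)$ such that, for arbitrarily large $\lambda$, some separable monic $F\in\mathbb F_p[X][Y]$ of degree $n$ has $\delta\le Cp^\lambda$ and has a root with the following property. Its support contains exponents $s\le qp^\lambda$ for which the digits of $ms$ form $q-1$ runs of $\lambda$ digits $p-1$, with the runs arbitrarily far apart.*

Thus the number $q-1$ of windows in A(1) and A(5) is optimal, and their length is optimal up to an additive constant depending on $n$ and $p$. The polynomials $Y^{n-r}(Y^r-X)$ show that the denominator $m$ is needed. Proposition 10 shows that, without separability, $U$ cannot constructively be replaced by a single tower.

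In the tame case, the contribution of Theorem A is its constructive validity without separability and with a universal coefficient algebra. In the wild case, the uniform set $\Gamma$, the bound A(5) and Theorem B are, to my knowledge, new even classically.

**Method and credit.** We split a suitable perturbation of $F$, and then glue these splittings by keeping all orderings of the roots. In the wild case, a Lagrange resolvent for a Sylow subgroup of the symmetric group $\mathfrak S_n$ reduces the problem to chains of at most $q-1$ Artin–Schreier equations. We use dynamic evaluation [DDD], the splitting step of [A90, MC], the Artin–Schreier series of [A56, K01], and Poonen's character twist [P]. We also use Ore's additive polynomials [O], which were applied to Hahn series in [K06, L]. Related iterated sums occur for Mahler equations in [FR2].

## 2. Series

**Lemma 1.** *Basic sets are decidable and admit well-founded induction for the usual order. The union and the sum of two basic sets lie in a basic set. The ways of writing a given rational as a sum of two elements of a basic set form a finite, computable list.*

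*Proof.* Decidability and the tame case are clear. The digit sum is subadditive, so
$$S_{a,b,c}\subset S_{ja,\,j(b+1),\,jc},\qquad S_{a,b,c}+S_{a,b,c}\subset S_{a,\,2b+2,\,2c}.$$
This handles unions and sums. For the rest we may take $a=1$.

List the positions of the digits of $x$ in increasing order, repeating $i$ exactly $b_i$ times, and pad the list with $\infty$ to length $c$. Prefixing $\lceil x\rceil$ gives a strictly increasing map into the lexicographic product $\mathbb Z_{\ge-b}\times(\mathbb N\cup\{\infty\})^c$, which is well-founded.

Suppose $x+x'=y$ with $p^dy\in\mathbb Z$. Suppose that the last position $d'$ at which $x$ or $x'$ has a nonzero digit exceeds $d$. Their digits then add to $p$ at position $d'$, and to $p-1$ at positions $d+1,\dots,d'-1$. So $d'-d\le2c$. Hence in all cases $x$ lies in $p^{-d-2c}\mathbb Z$ and in a bounded interval. ∎

Convolution therefore makes $\mathcal H(A)$ a ring, functorially in $A$. In characteristic $p$ we have $f^p(s)=f(s/p)^p$. Let $\mathcal H_+(A)$ be the subring of series supported on $s\ge0$.

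Call $f$ *decided* if either $f=0$, or there is an $s$ with $f(s)$ invertible and $f(t)=0$ for all $t<s$. Write $v(f)=\infty$ or $v(f)=s$ accordingly. Part (a) below adapts a standard constructive method for reduced rings [LQ].

**Lemma 2.** *Let $A$ be reduced and $f_1,\dots,f_r\in\mathcal H(A)$.*

(a) *Suppose that every localization $A[1/c]$ over which all the $f_i$ are decided is zero. Then $A=0$.*

(b) *If $f_1\cdots f_r=0$, then $f_1(s_1)\cdots f_r(s_r)=0$ for all $s_1,\dots,s_r$. In particular, idempotents of $\mathcal H(A)$ are constants.*

(c) *An element $f\in\mathcal H(A)$ that is integral over $\mathcal H_+(A)$ lies in $\mathcal H_+(A)$.*

*Proof.* (a) Use induction on $r$; the case $r=0$ is trivial. By the induction hypothesis, every $A[1/c]$ over which $f_r$ is decided is zero. If $f_r$ vanishes below $s$, then it is decided over $A[1/f_r(s)]$. That ring is therefore zero, so $f_r(s)=0$ because $A$ is reduced. Well-founded induction gives $f_r=0$. Now take $c=1$.

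(b) Invert $\prod f_i(s_i)$. We must show that the resulting ring is zero, and by (a) we may assume that all $f_i$ are decided. If some $f_i=0$, a unit vanishes. Otherwise the product of the leading coefficients is a unit that vanishes. For an idempotent $f$, apply this to $f(1-f)=0$ to get $f(s)^2=0$ for $s\ne0$.

(c) Take a monic equation of degree $d$ for $f$. If $s<0$ and $f$ vanishes below $s$, the coefficient of $X^{ds}$ in that equation is $f(s)^d$. So $f(s)=0$, and induction applies. ∎

For an $n$-tuple $\xi$ of series and a polynomial $h$ in variables $z_{i,s}$, let $h(\xi)$ be the value at $z_{i,s}=\xi_i(s)$. Write $\xi^\sigma=(\xi_{\sigma(1)},\dots,\xi_{\sigma(n)})$. The next lemma is a constructive form of continuity of roots.

**Lemma 3.** *Let $A$ be reduced, $\rho\in\mathbb Q_{\ge0}$ and $\eta,\xi\in\mathcal H_+(A)^n$. Suppose that $\prod(Y-\eta_i)$ and $\prod(Y-\xi_i)$ agree at all $X$-exponents $\le n\rho$. If $h\in A[z_{i,s}:0\le s\le\rho]$ satisfies $h(\xi^\sigma)=0$ for all $\sigma\in\mathfrak S_n$, then $h(\eta)=0$.*

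*Proof.* Invert $h(\eta)$; we must show $A=0$. By Lemma 2(a), assume that all differences of the $2n$ series are decided. Write $x\sim y$ if $v(x-y)>\rho$. If this finite relation is not an equivalence relation, a unit vanishes and we are done.

For $x$ among the $2n$ series, consider $\prod_i(x+X^\rho Z-\eta_i)$. Order the monomials $X^sZ^j$ lexicographically. The lowest term of this product is a unit times $X^\mu Z^r$, where
$$\mu=\sum_i\min(\rho,v(x-\eta_i))\le n\rho,\qquad r=\#\{i:\eta_i\sim x\}.$$
Define $(\mu',r')$ in the same way from $\xi$. The two products agree at $X$-exponents $\le n\rho$. So if $(\mu,r)\ne(\mu',r')$, a unit vanishes.

In the remaining case, each class contains as many $\eta_i$ as $\xi_i$. Choose $\sigma$ with $\eta_i\sim\xi_{\sigma(i)}$ for all $i$. Then the unit $h(\eta)$ equals $h(\xi^\sigma)=0$. ∎

## 3. Computing in towers

Towers and tensor products are over $k$. A tower is nonzero and has a finite basis containing $1$. To *change* a tower $R$ means to replace it by another tower along a $k$-homomorphism, not necessarily injective. Identities, units and bounds on supports survive a change. Each argument below makes only finitely many changes.

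**Lemma 4.** *Let $R$ be a tower.*

(a) *For every reduced $k$-algebra $A$, the ring $A\otimes R$ is reduced and contains $A$. In the wild case $R$ is perfect.*

(b) *After a change, a given element of $R$ is zero or a unit.*

(c) *After a change, a given monic $g\in R[Z]$ splits into linear factors, provided that $\deg g\le n$ in the tame case.*

*Proof.* (a) Let $g$ be monic and separable over a reduced ring $A$. If $x\in A[Z]/(g)$ is nilpotent, every trace $\operatorname{Tr}(xy)$ is nilpotent, hence zero. The trace form has invertible determinant, so $x=0$. Iterating proves reducedness, and the basis of $R$ gives the inclusion. In the wild case $k$ is perfect and $R$ is reduced, so the $p$-th powers of a basis are linearly independent. They form a basis, and Frobenius is bijective.

(b) We show by induction on the number of adjunctions that this can be done without increasing that number. Write $R=R_0[Z]/(g)$ and the element as $h(Z)$. Run Euclid's algorithm on $g$ and $h$, changing $R_0$ to decide each leading coefficient. If the monic gcd is $1$, the element is a unit. Otherwise replace $g$ by the gcd, which is separable because it divides $g$. The element then becomes zero.

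(c) It suffices to find one root of a nonconstant $g$. Use induction on the degree, and compute $\gcd(g,g')$ by (b). If it is $1$, adjoin a root. If it is a proper nonconstant factor, use induction. Otherwise $g'=0$. This is impossible in the tame case. In the wild case it makes $g$ a $p$-th power, and induction applies again. ∎

We use Hensel's lemma in the form [MC, Lemma 1.7]. Over any ring $R$, if $Q\in R[[T]][Z]$ is monic, a factorization of $Q(0,Z)$ into two comaximal monic factors lifts to a factorization of $Q$ into monic factors.

**Lemma 5.** *Let $R$ be a tower, and let $Q\in R[[T]][Z]$ be monic of degree $d\ge2$ and separable over $R((T))$. Assume $d\le n$ in the tame case and $p\nmid d$ in the wild case. After a change of $R$, the polynomial $Q$ is a product of two nonconstant monic factors over $R[[T^{1/e}]]$, for some $e\le d$. Both factors are separable over $R((T^{1/e}))$.*

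*Proof.* Since $d$ is invertible, we may translate $Z$ so that $Q=Z^d+\sum_{i\ge2}c_i(T)Z^{d-i}$. Take $a,b\in R[[T]][Z]$ with $aQ+bQ'=T^h$. Make each coefficient $c_i(j)$ with $j\le dh$ zero or a unit. Setting $Z=0$ in the identity shows that some $c_i(j)$ with $j\le h$ is a unit.

Among these unit coefficients choose $c_e(j)$ with $j/e$ minimal. Since $j/e\le h$, we have $c_i(j')=0$ whenever $j'/i<j/e$. So $T_1^{-dj}Q(T_1^e,T_1^jZ)$ has coefficients in $R[[T_1]]$. Its reduction $Q_0$ modulo $T_1$ has no term $Z^{d-1}$, and its coefficient of $Z^{d-e}$ is a unit.

By Lemma 4, assume that $Q_0$ splits and that any two of its roots are equal or differ by a unit. The roots are not all equal, since their sum is zero and $Q_0\neq Z^d$. Hence $Q_0$ has two comaximal nonconstant monic factors. Lift them and undo the substitutions. Factors of a separable polynomial are separable. ∎

Put $\mathbb Z'=\mathbb Z$ in the tame case and $\mathbb Z'=\mathbb Z[1/p]$ in the wild case.

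**Lemma 6.** *Let $R$ be a tower and $e$ a positive integer invertible in $k$. Suppose that $\xi_1,\dots,\xi_n\in\mathcal H_+(R)$ are supported on $\frac1e\mathbb Z'$ and that $\prod(Y-\xi_i)\in k[X][Y]$. Then the $\xi_i$ are supported on $\frac1m\mathbb Z'$.*

*Proof.* Adjoin a root $\gamma$ of the $e$-th cyclotomic polynomial. This change is injective. Since $Z^e-1$ is separable, $\gamma^j-1$ is a unit whenever $e\nmid j$. Using $\mathbb Z'/e\mathbb Z'=\mathbb Z/e\mathbb Z$, define $\chi(s)=\gamma^{es}$ for $s\in\frac1e\mathbb Z'$.

The ring homomorphism $f\mapsto\sum\chi(s)f(s)X^s$ gives a second factorization of the same polynomial. Let $E_r$ be the $r$-th elementary symmetric function of $\xi_1(s),\dots,\xi_n(s)$. By Lemma 3 it is the same for both factorizations, so $\chi(s)^rE_r=E_r$.

If $ms\notin\mathbb Z'$, then $rs\notin\mathbb Z'$ for $1\le r\le n$, so each $\chi(s)^r-1$ is a unit. All $E_r$ then vanish, giving $\xi_i(s)^n=0$ and $\xi_i(s)=0$. ∎

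The set $D(r,\ell)$ is stable under adding integers and under multiplication by $p$. The next lemma shows that one Artin–Schreier equation adds at most one window. Its series are in the variable $T$.

**Lemma 7 (wild case).** *Let $R$ be a tower, and let $u$ be $T^h$ times a unit of $R[[T]]$, with $0\le ph<p^\ell$. Let $g\in\mathcal H_+(R)$ be supported on $D(r,\ell)$. After a change of $R$, the equation*
$$y^p-u^{p-1}y=g$$
*has a solution in $\mathcal H_+(R)$ supported on $D(r+1,\ell)$.*

*Proof.* The series $f=g/u^p$ is supported on $D(r,\ell)\cap[-ph,\infty)$. By Lemma 4, choose $x(0)$ with $x(0)^p-x(0)=f(0)$. Put
$$x(s)=\sum_{j\ge1}f(p^js)^{1/p^j}\quad(s<0),\qquad x(s)=-\sum_{j\ge0}f(s/p^j)^{p^j}\quad(s>0).$$
The first sum is finite because $f$ vanishes below $-ph$. The second is finite because any element of $\mathbb Z[1/p]$ in $(0,p^{-r\ell-1}]$ has its first $r\ell+1$ digits equal to $p-1$, and so is not in $D(r,\ell)$.

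The positive exponents of $x$ lie in $D(r,\ell)$. A negative exponent has the form $t/p^j$, with $j\ge1$, $t\in D(r,\ell)$ and $-ph\le t<0$. In the ordinary base-$p$ expansion of $-t$, the fractional part needs $r$ windows. The integer part is less than $p^\ell$ and needs one more. Dividing by $p^j$ shifts this expansion, so $t/p^j\in D(r+1,\ell)$. Also $t/p^j\ge-h$.

Thus $x\in\mathcal H(R)$, and telescoping gives $x^p-x=f$. Take $y=ux$. ∎

## 4. Approximate factorizations

For $\rho\in\mathbb Q_{\ge0}$, a *$\rho$-approximation* is a tower $R$ together with $\xi\in\mathcal H_+(R)^n$ such that $\prod(Y-\xi_i)$ agrees with $F$ at all exponents $\le n\rho$.

**Proposition 8.** *For every $\rho$ there is a $\rho$-approximation whose series are supported on $\frac1m\mathbb N$ in the tame case, and on $\frac1mD(q-1,\ell(\rho))$ in the wild case.*

*Proof.* Put $B=\lfloor n\rho\rfloor+1$, and let $F_{<B}$ be the truncation of $F$ below $X^B$.

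In the tame case take $\widetilde F=F_{<B}+X^{nB}$. The discriminant is isobaric of weight $n(n-1)$, so its coefficient of $X^{n(n-1)B}$ is $\pm n^n\ne0$. Repeated use of Lemma 5 splits $\widetilde F$ over $R[[X^{1/e}]]$, where $e$ is a product of integers $\le n$. Lemma 6 finishes this case.

Now consider the wild case.

**Step 1: a perturbation.** Fix a Sylow $p$-subgroup $\Pi\subset\mathfrak S_n$. In $\mathbb F_p[y_1,\dots,y_n]$, let $\Lambda_0\subset\Lambda$ be the invariant rings of $\mathfrak S_n$ and $\Pi$. The polynomial
$$\Theta=\sum_{\pi\in\Pi}\pi(y_2y_3^2\cdots y_n^{n-1})$$
has stabilizer exactly $\Pi$. Put
$$Q(Z)=\prod_{\sigma\in\mathfrak S_n/\Pi}(Z-\sigma\Theta),\qquad \Delta=\operatorname{disc}Q,\qquad L=\prod_{0\ne c\in\mathbb F_p^n}\ \sum_ic_iy_i .$$
Then $Q\in\Lambda_0[Z]$ has degree prime to $p$, and $\Delta$ and $L$ are nonzero elements of $\Lambda_0$. Using $n!\le2^{n(n-1)/2}$, we get
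$$\deg(\Delta L)\le (n!)^2\binom n2+p^n-1<p^{n^2+1}.$$
The same bound holds for the degree of $\Delta L$ as a polynomial in the elementary symmetric functions.

Consider adding to each nonleading coefficient of $F_{<B}$ a term $X^Bc_i$, where $c_i\in\mathbb F_p[X]$ has degree $\le n^2$. This gives a grid with $p^{n^2+1}$ values in each coordinate. By the degree bound, $\Delta L$ does not vanish on the whole grid. A finite search therefore finds $\widetilde F\equiv F\pmod {X^B}$ such that the homomorphism
$$\varepsilon:\Lambda_0\to k[X],\qquad \prod(Y-y_i)\mapsto\widetilde F,$$
satisfies $\varepsilon(\Delta L)\ne0$.

The coefficients of $\widetilde F$ have degree at most $B+n^2\le(n^2+1)(\rho+1)$. Hence $\nu=\operatorname{ord}_X\varepsilon(L)$ is less than $p^n(n^2+1)(\rho+1)$. Hanson's inequality $\operatorname{lcm}(1,\dots,n)<3^n$ [H] gives $m\le p^{2n}$. Also $n^2+1\le p^{2n-1}$. Therefore
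$$pm\nu<p^{5n}(\rho+1)\le p^{\ell(\rho)}.\tag{1}$$

**Step 2: a Puiseux root of the resolvent.** Apply Lemma 5 repeatedly to $\widetilde Q=\varepsilon(Q)$, each time keeping a factor of degree prime to $p$. This gives a root $\theta\in R[[T]]$, where $T=X^{1/e}$. The element $\widetilde Q'(\theta)$ is a unit of $R((T))$.

If $p\mid e$, differentiating $\widetilde Q(\theta)=0$ with respect to $T$ gives $d\theta/dT=0$, so $\theta\in R[[T^p]]$. We may therefore assume $p\nmid e$.

For $f\in\Lambda$, Lagrange's formula reads
$$f\,Q'(\Theta)=\left.\sum_{\sigma\in\mathfrak S_n/\Pi}(\sigma f)\frac{Q(Z)}{Z-\sigma\Theta}\right|_{Z=\Theta},$$
where the sum is a polynomial in $\Lambda_0[Z]$. Since $\Delta\in(Q,Q')$, the element $\Theta$ generates $\Lambda[1/\Delta]$ over $\Lambda_0[1/\Delta]$. A polynomial over the latter ring that vanishes at $\Theta$ vanishes at every $\sigma\Theta$, so it is divisible by $Q$. Thus
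$$\Lambda[1/\Delta]\cong\Lambda_0[1/\Delta][Z]/(Q).$$
Sending $\Theta$ to $\theta$ extends $\varepsilon$ to a homomorphism $\Lambda\to R((T))$. Since $\Lambda$ is integral over $\Lambda_0$, Lemma 2(c) shows that $\varepsilon(\Lambda)\subset R[[T]]$.

**Step 3: splitting $\widetilde F$.** Let $\ell\ge1$ satisfy $pe\nu<p^\ell$. We show that, after a change of $R$, the polynomial $\widetilde F$ splits with roots in $\mathcal H_+(R)$ whose $T$-exponents lie in $D(q-1,\ell)$.

Let $O$ be an orbit of $\Pi$ on $\{1,\dots,n\}$. Its size $d$ is a power of $p$, so $d\le q$. It suffices to split the factor $G=\varepsilon\big(\prod_{i\in O}(Y-y_i)\big)$ of $\widetilde F$.

Since $\Pi$ is a $p$-group, the space $\bigoplus_{i\in O}\mathbb F_py_i$ has a basis $v_1,\dots,v_d$ with $\pi v_r-v_r\in V_{r-1}$ for all $\pi\in\Pi$. Here $V_r$ is the span of $v_1,\dots,v_r$. Define
$$P_r=\varepsilon\Big(\prod_{v\in V_r}(Y-v)\Big),\qquad u_r=\varepsilon\Big(\prod_{v\in V_{r-1}}(v_r-v)\Big).$$
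Both products are $\Pi$-invariant, and the second divides $L$ in $\Lambda$. So $u_r$ divides $T^{e\nu}$ in $R[[T]]$. Make its first $e\nu+1$ coefficients zero or units. Then $u_r$ is $T^{h_r}$ times a unit, with $h_r\le e\nu$.

For elements $w_1,w_2,\dots$ of any $\mathbb F_p$-algebra, the polynomials $A_r=\prod_{c\in\mathbb F_p^r}(Y-\sum c_iw_i)$ are additive and satisfy
$$A_r=A_{r-1}^p-A_{r-1}(w_r)^{p-1}A_{r-1}.\tag{2}$$
This follows by induction from $\prod_{c\in\mathbb F_p}(x-cy)=x^p-y^{p-1}x$. Applying it to the $v_i$ gives
$$P_r=\wp_r\circ\cdots\circ\wp_1,\qquad \wp_i(Y)=Y^p-u_i^{p-1}Y .$$

The series $u_r$ is supported on $D(0,\ell)=\mathbb Z$. So $r-1$ applications of Lemma 7 give $w_r\in\mathcal H_+(R)$, supported on $D(r-1,\ell)$, with $P_{r-1}(w_r)=u_r$. By (2) and induction,
$$P_d=\prod_{c\in\mathbb F_p^d}\Big(Y-\sum_rc_rw_r\Big).$$
All these roots are supported on $D(q-1,\ell)$. The derivative $P_d'=\pm(u_1\cdots u_d)^{p-1}$ is a unit of $\mathcal H(R)$, so the roots differ pairwise by units.

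We have $P_d=GG_1$ with $G_1$ monic, because the corresponding divisibility holds in $\Lambda[Y]$. At each of the listed roots $w$, the elements
$$G(w)G_1'(w)/P_d'\qquad\text{and}\qquad G'(w)G_1(w)/P_d'$$
have sum $1$ and product $0$. By Lemma 2(b) they are constant idempotents. After a change of $R$ one of them is $1$, and hence $G_1(w)=0$ or $G(w)=0$. Since the $p^d$ roots differ by units, comparison of degrees shows that $G$ is the product of $d$ of the factors $Y-w$.

**Step 4: replacing $e$ by $m$.** Step 3 gives $\widetilde F=\prod(Y-\xi_i)$. By Lemma 6, the $X$-exponents of the $\xi_i$ lie in $\frac1m\mathbb Z[1/p]$. Substituting $y_i=\xi_i$ into $Q$ gives
$$\prod_{\sigma\in\mathfrak S_n/\Pi}\big(\theta-(\sigma\Theta)(\xi_1,\dots,\xi_n)\big)=0 .$$
For $s\notin\frac1m\mathbb Z[1/p]$, Lemma 2(b) now gives $\theta(s)^{\deg Q}=0$, so $\theta(s)=0$. Since $p\nmid e$, it follows that $\theta\in R[[X^{1/m}]]$.

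Repeat Step 3 with $e=m$. By (1) we may take $\ell=\ell(\rho)$. ∎

## 5. Proof of Theorem A

We first record a consequence of Lemma 3, applied in the reduced ring $A\otimes R$.

> **(∗)** Let $(R,\xi)$ be a $\rho$-approximation and $A$ a reduced $k$-algebra. Let $\eta\in\mathcal H_+(A)^n$ be such that $\prod(Y-\eta_i)$ agrees with $F$ at exponents $\le n\rho$. If $h\in R[z_{i,s}:0\le s\le\rho]$ vanishes at every $\xi^\sigma$, then $h(\eta)=0$ in $A\otimes R$. If $h$ has coefficients in $k$, then $h(\eta)=0$ in $A$.

**Construction of $U$.** Let $\mathcal P=k[z_{i,s}:1\le i\le n,\ s\in\mathbb Q_{\ge0}]$. For $h\in\mathcal P$ involving only $s\le\rho$, declare that $h\in J$ if $h(\xi^\sigma)=0$ for all $\sigma$, where $(R,\xi)$ is a $\rho$-approximation.

Such an approximation exists by Proposition 8. By (∗), the condition does not depend on which one is used. It does not depend on $\rho$ either, since an approximation for a larger $\rho$ is also one for a smaller $\rho$. Thus $J$ is a decidable, proper, radical, $\mathfrak S_n$-stable ideal, defined without choosing a sequence of approximations. Put
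$$U=\mathcal P/J,\qquad \zeta_i=\sum_{s\ge0}z_{i,s}X^s .$$

**Part 1.** If $s\notin\Gamma$, Proposition 8 with $\rho=s$ gives $z_{i,s}\in J$. Each bounded part of $\Gamma$ lies in a basic set, so $\zeta_i\in\mathcal H_+(U)$.

Each coefficient of $X^tY^j$ in $\prod(Y-\zeta_i)-F$ is represented by a polynomial $h$ in finitely many $z_{i,s}$ with $s\in\Gamma$ and $s\le t$. Take a $t$-approximation $\xi$. It vanishes at all $s\le t$ outside $\Gamma$, because those $z_{i,s}$ lie in $J$. Hence $h(\xi^\sigma)$ is the corresponding coefficient of $\prod(Y-\xi_i)-F$, which is zero. So $h\in J$.

**Part 2.** The $\eta_i$ lie in $\mathcal H_+(A)$ by Lemma 2(c). By (∗), the map $z_{i,s}\mapsto\eta_i(s)$ kills $J$. Uniqueness holds because the $z_{i,s}$ generate $U$.

**Part 3.** Take a $\rho$-approximation in which every $\xi_i(s)-\xi_j(s)$ with $s\in S$ is zero or a unit. The restrictions of the $\xi^\sigma$ to $S$ form an $\mathfrak S_n$-orbit of $N$ points, where $N\mid n!$. Two distinct points differ by a unit in some coordinate.

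By the definition of $J$, evaluation at these points embeds $U_S$ in $R^N$. As a finitely generated subalgebra of a finite-dimensional algebra, $U_S$ has a computable basis.

The induced map $U_S\otimes R\to R^N$ is surjective by the Chinese remainder theorem. It is injective by (∗) with $A=U$ and $\eta=\zeta$. Hence $\dim U_S=N$. The discriminant of $U_S$ becomes a unit in $R$, so $U_S$ is étale.

The notion of a $\rho$-approximation depends only on $F$ modulo $X^{\lfloor n\rho\rfloor+1}$, so the same is true of $U_S$. Clearly $U$ is the union of the $U_S$.

**Part 4.** Some coefficient of $\prod_{i<j}(\zeta_i-\zeta_j)^2$ is a nonzero element of $k$. Its expansion involves a finite set $S_0$ of exponents. So for each $i\ne j$, the elements $\zeta_i(s)-\zeta_j(s)$ with $s\in S_0$ generate the unit ideal of $U_{S_0}$. It follows that $N=n!$ for every $S\supset S_0$. Comparing dimensions gives $U=U_{S_0}$.

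If $F$ splits over $\mathcal H(A)$, part 2 gives $\varphi:U\to A$. The $n!$ maps $A\otimes U\to A$ induced by the $\varphi\circ\sigma$ have pairwise comaximal kernels. So $A\otimes U\to A^{n!}$ is a surjection of free modules of equal rank, hence an isomorphism. Conversely, such an isomorphism gives a homomorphism $U\to A$, and so a splitting of $F$.

**Part 5.** The set $E=\frac1mD(q-1,\ell(\delta+1))$ is stable under adding integers and under multiplication by $p$. Call a vector of series *$t$-good* if it vanishes at all exponents $s\le t$ outside $E$.

Fix $i$ and let $\mathbf v=(1,\zeta_i,\dots,\zeta_i^{n-1})^{\mathsf T}$. For each $j$, the polynomial $\prod_l(Y-\zeta_l^j)$ lies in $K[[X]][Y]$. Parts 1 and 2, applied to that polynomial, show that $\zeta_i^j$ is supported on $\Gamma$. So $\mathbf v$ is $(\delta+1)$-good.

Reducing the powers $Y^{pj}$ modulo $F$ gives a matrix $M$ over $K[[X]]$ with $\mathbf v^{(p)}=M\mathbf v$, where $(p)$ denotes entrywise $p$-th powers. For the generic polynomial $\prod(Y-y_i)$, the Vandermonde matrix $W$ satisfies $W^{(p)}=MW$. Taking determinants and specializing gives
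$$(\det M)^2=(\operatorname{disc}F)^{p-1}.$$
So $M^{-1}$ exists over $K((X))$, and its entries have order at least $-(p-1)\delta$.

If $\mathbf v$ is $t$-good, then $\mathbf v^{(p)}$ is $pt$-good. Hence $\mathbf v=M^{-1}\mathbf v^{(p)}$ is $(pt-(p-1)\delta)$-good. For $t\ge\delta+1$ this new bound is at least $t+1$. By induction $\mathbf v$ is supported on $E$. ∎

**Corollary 9.** *If $K$ is an algebraically closed discrete field of any characteristic, given with an enumeration, then every monic $F\in K[[X]][Y]$ of degree $n$ splits constructively over $\mathcal H(K)$, with roots supported on $\Gamma$.*

*Proof.* Exhaust $\mathbb Q_{\ge0}$ by an increasing sequence of finite sets $S$. Each $U_S$ is a finite power of $K$, so a homomorphism $U_S\to K$ extends to the next algebra. At each stage take the first extension in the order given by the enumeration. This defines a homomorphism $U\to K$. ∎

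## 6. Optimality

### Proof of Theorem B

**The upper bound.** We claim that $D(r,\ell)\cap(-1,0)$ has order type at most $\omega^r$. For $r=0$ it is empty. For $r\ge1$, partition it according to the position of the first nonzero digit and the $\ell$ digits starting there. The classes are convex and are arranged in type $\omega$. Deleting those $\ell$ digits embeds each class in $D(r-1,\ell)\cap(-1,0]$, which has type less than $\omega^r$ by induction. A sum of $\omega$ ordinals less than $\omega^r$ is at most $\omega^r$. This proves the claim.

Each set $m\Gamma\cap(N-1,N]$ therefore has type less than $\omega^q$, so $\Gamma$ has type at most $\omega^q$.

If $x$ has degree at most $n$ over $K((X))$, then some $X^bx$ is a root of a monic $F\in K[[X]][Y]$ of degree $n$. Classically there is a $k$-homomorphism $U\to\overline K$. Since the Hahn series form a field, $X^bx$ is the image of one of the $\zeta_i$. Its support lies in $\Gamma$.

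**The extremal series.** Write $q=p^\kappa$. For $x\ge0$ in $\mathbb Z[1/p]$, let $\operatorname{ds}(x)$ be the sum of all digits in its ordinary base-$p$ expansion. This function is subadditive, with equality exactly when there is no carry. Call $x$ *$r$-sparse* if
$$x=p^{-i_1}+\dots+p^{-i_r},\qquad i_1\ge1,\quad i_{t+1}-i_t\ge\kappa .$$
Say that $f\in\mathcal H(\mathbb F_p)$ has *profile $(r,c)$* if both of the following hold:

* its support consists of numbers $-x$ with $x\in\mathbb Z[1/p]$, $0\le x\le r$ and $\operatorname{ds}(x)\le r$;
* $f(-x)=c$ for every $r$-sparse $x$.

The series $1$ has profile $(0,1)$. We need two rules.

*(i) The product of series with profiles $(r,c)$ and $(r',c')$ has profile $\big(r+r',\binom{r+r'}{r}cc'\big)$.*

The support condition follows from subadditivity. A decomposition contributing to an $(r+r')$-sparse number has no carry. It therefore selects $r$ of the $r+r'$ nonzero digits, and each selection contributes $cc'$.

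*(ii) If $f$ has profile $(r,c)$ with $r<q$, then $I(f)=\sum_{j\ge1}(f/X)^{1/p^j}$ has profile $(r+1,c)$. It has strictly negative support and satisfies $I(f)^p-I(f)=f/X$.*

Only the value at an $(r+1)$-sparse $x$ needs checking. That value is $\sum_jf(-y_j)$, where $y_j=p^jx-1$. A nonzero term requires $0\le y_j\le r$ and $\operatorname{ds}(y_j)\le r$. Then adding $1$ to $y_j$ causes no carry, so $j=i_t$ for some $t$. If $t\ge2$, then $y_j\ge p^\kappa>r$, which is impossible. For $t=1$, the number $y_j$ is $r$-sparse and contributes $c$.

Now define recursively, for $0\le b<\kappa$ and $0\le r<q$,
$$\alpha_b=I(g_{p^b-1}),\qquad g_r=\prod_b\alpha_b^{r_b}\quad\text{where } r=\sum_br_bp^b,\ 0\le r_b<p.$$
In particular $g_0=1$. The binomial coefficients arising from rule (i) in these products involve no carries, so they are nonzero modulo $p$ by Kummer's theorem. Hence $g_r$ has profile $(r,c_r)$ with $c_r\neq0$.

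The $\alpha_b$ generate a separable extension of $\mathbb F_p(X)$ of degree at most $q$. The elements $\beta_b=X^{p^b}\alpha_b$ satisfy
$$\beta_b^p-X^{(p-1)p^b}\beta_b=X^{(p-1)p^b}\prod_{j<b}\beta_j^{p-1}.$$
So they are integral over $\mathbb F_p[X]$, and so is $X^rg_r=\prod_b\beta_b^{r_b}$.

**Completion of part 1.** The support of $g_r$ has order type exactly $\omega^r$. This is clear for $r=0$. For $r\ge1$, the negatives of the $r$-sparse numbers give the lower bound. Dividing the support by $q$ embeds it in $D(r,1)\cap(-1,0)$, which gives the upper bound.

Every ordinal $\le\omega^q$ is a sum $\sum_j\omega^{r_j}$ of at most $\omega$ terms, with all $r_j<q$. The support of
$$\sum_jX^{qj+r_j}g_{r_j}$$
has this order type, since the $j$-th summand is supported on $[qj,qj+q-1]$. This series is an $\mathbb F_p[[X]]$-linear combination of $g_0,\dots,g_{q-1}$. So it has degree at most $q\le n$ over $K((X))$.

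**Part 2.** The minimal polynomial of $\eta=X^{q-1}g_{q-1}$ over $\mathbb F_p(X)$ is separable, lies in $\mathbb F_p[X][Y]$, and has degree between $2$ and $q$. Multiply it by distinct factors $Y-X^i$ to get a separable monic $F_0$ of degree $n$. Let $C$ be the order of its discriminant.

Choose $\lambda\ge\kappa$ with $m\mid p^\lambda-1$, and put $j=(p^\lambda-1)/m$. The polynomial $F_0(X^j,Y)$ has discriminant of order $Cj\le Cp^\lambda$. The support of its root $\eta(X^j)$ contains
$$s=j(q-1-x)\le qp^\lambda$$
for every $(q-1)$-sparse $x$. We have $ms\equiv-(p^\lambda-1)x\pmod{\mathbb Z}$. If $i_1$ and all gaps $i_{t+1}-i_t$ exceed $\lambda$, the digits of $ms$ form runs of $\lambda$ digits $p-1$ ending at $i_1,\dots,i_{q-1}$. The gaps can be arbitrarily large. ∎

### A single tower does not suffice

**Proposition 10.** *Suppose that every monic quadratic in $\mathbb Q[[X]][Y]$ has a root in $\mathcal H(R)$ for some tower $R$. Then the limited principle of omniscience holds: every binary sequence is either identically zero or has a term equal to $1$.*

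*Proof.* It suffices to treat sequences $(e_j)$ with at most one $1$. Let $p_j$ be the $j$-th prime and take
$$F=Y^2-\sum_je_jp_jX^{2j}.$$
Polynomials over number fields can be factored, so we may map $R$ to a number field $L$. If $e_j=1$, the leading coefficient of the root is a square root of $p_j$ in $L$. Then $p_j$ divides the discriminant of $L$. So only finitely many terms of the sequence need to be inspected. ∎

## References

[A56] S. Abhyankar, *Two notes on formal power series*, Proc. Amer. Math. Soc. 7 (1956), 903–905.

[A90] S. Abhyankar, *Algebraic Geometry for Scientists and Engineers*, AMS, 1990.

[DDD] J. Della Dora, C. Dicrescenzo, D. Duval, *About a new method for computing in algebraic number fields*, EUROCAL 1985.

[FR1] C. Faverjon, J. Roques, *Hahn series and Mahler equations: algorithmic aspects*, J. London Math. Soc. 110 (2024), e12945.

[FR2] C. Faverjon, J. Roques, *A purity theorem for Mahler equations*, arXiv:2512.10661.

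[H] D. Hanson, *On the product of the primes*, Canad. Math. Bull. 15 (1972), 33–37.

[K01] K. Kedlaya, *The algebraic closure of the power series field in positive characteristic*, Proc. Amer. Math. Soc. 129 (2001), 3461–3470.

[K06] K. Kedlaya, *Finite automata and algebraic extensions of function fields*, J. Théor. Nombres Bordeaux 18 (2006); arXiv:math/0410375.

[K17] K. Kedlaya, *On the algebraicity of generalized power series*, Beitr. Algebra Geom. 58 (2017), 499–527.

[KLS] J. Knight, K. Lange, R. Solomon, *Roots of polynomials in fields of generalized power series*, preprint, 2019.

[L] V. Lisinski, *Approximation and algebraicity in positive characteristic Hahn fields*, arXiv:2301.06177.

[LQ] H. Lombardi, C. Quitté, *Commutative Algebra: Constructive Methods*, Springer, 2015.

[MC] B. Mannaa, T. Coquand, *Dynamic Newton–Puiseux theorem*, arXiv:1304.6770.

[O] O. Ore, *On a special class of polynomials*, Trans. Amer. Math. Soc. 35 (1933), 559–584.

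[P] B. Poonen, *Maximally complete fields*, Enseign. Math. 39 (1993), 87–106.

[PW] A. Poteaux, M. Weimann, *Computing Puiseux series: a fast divide and conquer algorithm*, arXiv:1708.09067.

[WY] S. Wang, Y. Yuan, *The order types of the supports of $p$-adic algebraic Hahn series*, arXiv:2610.13014.
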